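\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\ID}{\mathrm{I}\Delta_0}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{End extensions and embeddings of uncountable models\\ of arithmetic and set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paris and Kirby proved in 1978 that, for $n\geq 2$, every countable model of the collection scheme $\BS_n$ has a proper $\Sigma_n$-elementary end extension. Clote removed the countability assumption for models of the stronger induction scheme $\IS_n$, and left open whether collection is enough. We show that it is not, and we determine exactly what is needed. We also show, without $\diamondsuit$, that Hamkins' embedding theorems for countable models of set theory fail for $\aleph_1$-like models. Below, an \emph{$n$-extension} is a proper $\Sigma_n$-elementary end extension if $n\geq2$, and a proper end extension satisfying $\ID$ if $n=1$. A \emph{class} is a subset of a model all of whose bounded parts are coded in the model.

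\medskip
\noindent\textbf{Theorem A.} \emph{Let $n\geq1$ and let $T$ be a completion of $\ID+\exp$. Every model of $T$ has an $n$-extension if and only if $T\vdash\IS_n$. In particular, some model of $\BS_n+\exp$ has no $n$-extension.}

\medskip
\noindent\textbf{Theorem B.} \emph{Let $n\geq2$. A model of $\ID$, of any cardinality, has an $n$-extension if and only if it satisfies $\BS_n$ and any two of its disjoint $\Sigma_n$-definable subsets are separated by a class.}

\medskip
\noindent\textbf{Theorem C.} \emph{Suppose that $\ZFC$ is consistent with a weakly compact cardinal. Then there are $2^{\aleph_1}$ many $\aleph_1$-like models of $\ZFC$ none of which embeds into another, and there is an $\aleph_1$-like model of $\ZFC$ that does not embed into its own constructible universe.}
\end{abstract}

\tableofcontents

\section{Introduction}

Friedman \cite{Fri} discovered that a countable nonstandard model of arithmetic or set theory is isomorphic to a proper initial segment of itself. Enayat and McKenzie \cite{EM} studied which fragments of collection and separation make a countable model of set theory isomorphic to a proper $\Sigma_n$-elementary transitive submodel of itself. They also showed that such self-embeddings can be absent in cardinality $\aleph_1$. It is natural to ask how much of this theory survives without countability. The most basic consequence of such a self-embedding is that the model is a proper $\Sigma_n$-elementary initial segment of \emph{some} model. For $\mathrm{ZF}$ even this can fail in cardinality $\aleph_1$ (see \cite{Ena24}). For $\mathrm{PA}$ it always holds, by the MacDowell--Specker theorem.

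For fragments of arithmetic, or equivalently of finite set theory, the question has been open. Paris and Kirby \cite{PK} showed that for $n\geq2$ a countable model has a proper $\Sigma_n$-elementary end extension exactly when it satisfies $\BS_n$. Wilkie and Paris \cite{WP} showed that a countable model of $\BS_1+\exp$ has a proper end extension satisfying $\ID$. Both conclusions hold in all cardinalities if collection is strengthened to induction, by work of Clote \cite{Clo86,Clo98} for $n\geq2$; see Dimitracopoulos and Paschalis \cite{DP} for another proof and for $n=1$. Whether collection suffices in all cardinalities is the problem left open by Clote's work.

A second family of embedding theorems is due to Hamkins \cite{Ham}. If embeddings are only required to preserve membership and non-membership, then any two countable models of set theory are comparable, and each embeds into its own constructible universe. Enayat and McKenzie \cite{EM} made the latter embedding initial for $\omega$-nonstandard models. Hamkins asked what happens for $\aleph_1$-like models \cite[Question 37]{Ham}. Fuchs, Gitman and Hamkins \cite{FGH} obtained counterexamples using $\diamondsuit$ and forcing, which left open whether counterexamples exist in every universe.

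In this paper we solve Clote's problem and address Hamkins' question. Theorem A is proved as Theorem \ref{th:A}. It shows that countability cannot be dropped from either of the theorems of \cite{PK} and \cite{WP}, in any complete theory where induction fails. Thus end extensions of countable models characterise collection, while end extensions of all models characterise induction. Theorem B is proved as Theorem \ref{th:B}; it contains the theorems of Paris--Kirby and of Clote as special cases. Theorem C follows from Theorems \ref{th:C1} and \ref{th:C2}. It answers Hamkins' question negatively in $\ZFC$, given the consistency of a weakly compact cardinal. We do not settle the problem of Wilkie and Paris on countable models of $\BS_1$ without exponentiation.

The key step for Theorem A is that, when $\BS_n+\exp$ holds and $\IS_n$ fails, a certain pair of disjoint $\Sigma_n$ sets is not separated by any definable class, of any complexity. The back-and-forth idea behind this goes back to Kossak \cite{Kos} and Kaye \cite{Kay}, and the coding step to Chong and Mourad \cite{CM}. The closest earlier work is that of Fiori-Carones, Ko\l odziejczyk, Wong and Yokoyama \cite{FKWY}, who used the same idea to prove an isomorphism theorem for models of weak K\"onig's lemma without $\Sigma_1$-induction, and deduced that the low basis theorem fails there. We eliminate undefinable classes by the method of Rubin and Shelah \cite{She}, which generalises Kaufmann's construction of a rather classless model \cite{Kau}.

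\section{Preliminaries}

Structures are denoted by $\M,\N,\ldots$ and their universes by $M,N,\ldots$. Definability allows parameters unless we say otherwise. A set $X$ \emph{separates} $P$ from $Q$ if $P\subseteq X$ and $X\cap Q=\emptyset$. An extension $\K$ of $\M$ is \emph{conservative} if $D\cap M$ is definable in $\M$ whenever $D$ is definable in $\K$.

Our reference for arithmetic is \cite{HP}. The scheme $\BS_n$ includes $\ID$. For $n\geq1$ we have $\BS_{n+1}\vdash\IS_n\vdash\BS_n+\exp$, and $\BS_n+\exp$ does not prove $\IS_n$. A number codes the set of positions of the $1$s in its binary expansion. We use a bijective pairing function that is strictly increasing in each argument, and write $\langle q,a,e\rangle$ for $\langle q,\langle a,e\rangle\rangle$. The code of a sequence bounds its length and its entries. Kalm\'ar elementary functions are total and $\Delta_1$ in models of $\ID+\exp$.

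\begin{definition}
Let $\M\models\ID+\exp$. A set $X\subseteq M$ is a \textbf{class} if for each $\ell\in M$ the set $X\cap[0,\ell)$ has a code in $M$. This code is denoted by $X\res\ell$.
\end{definition}

The next lemma collects standard facts, which we use without comment.

\begin{lemma}
Let $n\geq1$ and $\M\models\BS_n+\exp$.
\begin{enumerate}
\item The $\Sigma_n$ relations are closed under bounded quantification. Any relation built from $\Sigma_{n-1}$ relations by connectives and bounded quantifiers is $\Delta_n$.
\item Every $\Delta_n$ set is a class. Every $\Sigma_n$ set is a class if and only if $\M\models\IS_n$.
\item There is a $\Pi_{n-1}$ formula $\Sat_n(q,x,v,y)$, independent of $\M$, such that each parameter-free $\Sigma_n$ formula $\theta(x,v)$ is equivalent to $\exists y\,\Sat_n(q,x,v,y)$ for some standard $q$, called an index of $\theta$.
\end{enumerate}
\end{lemma}

For $v\in\{0,1\}$, write $\{q\}_n(x)=v$ for the $\Sigma_n$ relation
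\[
\exists y\,\bigl(\Sat_n(q,x,v,y)\land(\forall z\leq y)\,\neg\Sat_n(q,x,1-v,z)\bigr).
\]
This defines a partial function. If $q$ is an index of $\theta$, and $\theta(x,v)$ holds for exactly one $v\in\{0,1\}$, then $\{q\}_n(x)=v$.

\begin{definition}
$P_n$ is the set of all $x=\langle q,z\rangle$ with $\{q\}_n(x)=0$, and $Q_n$ is the set of all $x=\langle q,z\rangle$ with $\{q\}_n(x)=1$.
\end{definition}

These are disjoint $\Sigma_n$ sets defined without parameters. Recall from the abstract the meaning of \emph{$n$-extension}. We need the following known results.

\begin{theorem}\label{th:known}
Let $\M\models\ID$ have any cardinality.
\begin{enumerate}
\item \cite{PK} If $n\geq1$ and $\M$ has an $n$-extension, then $\M\models\BS_n$.
\item \cite{DP} If $\M\models\IS_1$, then $\M$ has a $1$-extension.
\end{enumerate}
\end{theorem}

\begin{theorem}[Baumgartner, Malitz, Reinhardt \cite{BMR}]\label{th:BMR}
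If a tree has no uncountable chain, then some c.c.c.\ forcing adds a map from the tree to $\omega$ that is injective on chains.
\end{theorem}

\begin{theorem}[Keisler \cite{Kei}]\label{th:Keisler}
Let $\Theta$ be a countable theory in the logic with the quantifier ``there exist uncountably many''. If $\Theta$ has a model in a forcing extension of the universe, then $\Theta$ has a model of cardinality at most $\aleph_1$.
\end{theorem}

Theorem \ref{th:Keisler} is the usual consequence of Keisler's completeness theorem for that logic.

We turn to set theory. If $\M\models\ZFC$ and $a\in M$, then $a^*=\{x\in M\mid\M\models x\in a\}$. The model $\M$ is \emph{$\aleph_1$-like} if it has cardinality $\aleph_1$ and each $a^*$ is countable. A set $X\subseteq M$ is a \emph{class} if for each $a\in M$ there is $b\in M$ with $X\cap a^*=b^*$. An \emph{embedding} is an injection $j$ satisfying $x\in y\leftrightarrow j(x)\in j(y)$.

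$\GBC$ is G\"odel--Bernays class theory with global choice. The axiom $\mathrm{WC}$ says that every class tree of height $\Ord$ whose levels are sets has a cofinal branch. The scheme $\Lambda$ says, for each $k\in\omega$, that there is a $k$-Mahlo cardinal $\kappa$ with $V_\kappa\prec_{\Sigma_k}V$. If $\kappa$ is weakly compact, then $V_\kappa\models\ZFC+\Lambda$.

\begin{theorem}[Enayat \cite{Ena04}]\label{th:Enayat}
A sentence of the language of set theory is provable in $\GBC+\mathrm{WC}$ if and only if it is provable in $\ZFC+\Lambda$.
\end{theorem}

\section{Definable classes}

Throughout this section, $n\geq1$ and $\M$ is a model of $\BS_n+\exp$ in which $\IS_n$ fails. We show that first-order properties in $\M$ are determined by a bounded amount of $\Sigma_n$ information. We begin by recording the failure of induction in a convenient form.

\begin{lemma}\label{lem:S}
There are $c\in M$ and a $\Sigma_n$ set $S$ of $\M$-finite sequences with the following properties.
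\begin{enumerate}
\item $S$ is closed under initial segments and linearly ordered by extension, and its members have length at most $c$.
\item The entries of the members of $S$ are unbounded in $\M$.
\item Suppose that $R$ is $\Sigma_n$, $a\in M$, and for each $w\leq a$ there is $s\in S$ with $R(w,s)$. Then there is $s^\circ\in S$ such that for each $w\leq a$ some initial segment $s$ of $s^\circ$ satisfies $R(w,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $\Pi_{n-1}$ formula $\psi$ such that $J=\{j\mid\exists y\,\psi(j,y)\}$ contains $0$, is closed under successor, and omits some $c$. Let $S$ consist of the sequences $s$ such that, for each $j<|s|$, the entry $s_j$ is the least $y$ with $\psi(j,y)$. Then (1) is clear.

For (2), let $b\in M$, and let $j_0$ be least such that no $y<b$ satisfies $\psi(j_0,y)$. Every $j<j_0$ is in $J$, and hence so is $j_0$. The sequence of least witnesses for $j\leq j_0$ is bounded and $\Delta_n$, so it is coded. It belongs to $S$, and its last entry is at least $b$.

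For (3), $\BS_n$ gives $z$ such that for each $w\leq a$ a suitable $s$ can be found below $z$. Take $s^\circ\in S$ with an entry greater than $z$. No $s<z$ extends $s^\circ$, so every member of $S$ below $z$ is an initial segment of $s^\circ$.
\end{proof}

Fix such $c$ and $S$. Regard $\M$ as a structure in a finite relational language, by replacing the operations with their graphs. For a tuple $\vec u$ of standard length, an $\M$-finite sequence $s$, and standard $k$, define $t_k(s,\vec u)\in M$ as follows. Let $t_0(s,\vec u)$ be a standard number coding the atomic type of $\vec u$, and let $t_{k+1}(s,\vec u)$ be the code of
\[
\{\langle j,t_k(s,\vec u\,w)\rangle\mid j<|s|,\ w\leq s_j\}.
\]
For fixed $k$ and fixed length of $\vec u$, this is an elementary function. By induction on $k$, its values for $|s|\leq c$ have a bound in $M$ that is \emph{independent of $s$ and $\vec u$}.

\begin{lemma}\label{lem:types}
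Let $k\in\omega$.
\begin{enumerate}
\item If $t_k(s,\vec u)=t_k(s,\vec v)$, then the same holds for every initial segment of $s$.
\item If $t_k(s,\vec u)=t_k(s,\vec v)$ for all $s\in S$, then $\vec u$ and $\vec v$ satisfy the same parameter-free formulas of quantifier rank at most $k$ in $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $k$, and are trivial for $k=0$. The equality $t_{k+1}(s,\vec u)=t_{k+1}(s,\vec v)$ says that for each $j<|s|$ and $w\leq s_j$ there is $w'\leq s_j$ with $t_k(s,\vec u\,w)=t_k(s,\vec v\,w')$, and conversely. The inductive step of (1) is immediate from this.

For (2), assume that $t_{k+1}(s,\vec u)=t_{k+1}(s,\vec v)$ for all $s\in S$, and let $w\in M$. By symmetry and the induction hypothesis, it suffices to find $w'$ with $t_k(s,\vec u\,w)=t_k(s,\vec v\,w')$ for all $s\in S$. Choose a member of $S$ whose $j$th entry $a$ is at least $w$. Suppose that each $w'\leq a$ fails for some $s\in S$. By Lemma \ref{lem:S}(3) and part (1), there is a single $s^\circ\in S$ for which every $w'\leq a$ fails, and we may take $|s^\circ|>j$. Then $s^\circ_j=a$, which contradicts $t_{k+1}(s^\circ,\vec u)=t_{k+1}(s^\circ,\vec v)$.
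\end{proof}

It follows that an initial segment of a definable class, however long, can be recovered by a $\Sigma_n$ procedure from one of boundedly many codes. We can therefore diagonalise against all these codes at once.

\begin{theorem}\label{th:insep}
No definable class of $\M$ separates $P_n$ from $Q_n$.
\end{theorem}

\begin{proof}
Let $X$ be a class that is definable with parameter $d$. Let $\varphi(u,\ell,d)$ express that $u=X\res\ell$, where $\varphi$ has no other parameters, and let $k$ be its quantifier rank. Choose $E\in M$ so large that for all $u,\ell\in M$ and $s\in S$ the sequence
\[
\langle\, t_k(s\res i,u,\ell,d)\mid i\leq|s|\,\rangle
\]
has a code below $E$. Say that $(u,\ell)$ \emph{matches $e$ along $s$} if this sequence is an initial segment of the sequence coded by $e$. A match along $s$ is also a match along each initial segment of $s$.

Fix $a\geq E$ that codes both $d$ and the parameter in the definition of $S$. Let $\theta(x,v)$ be the following statement, in which $q$, $a$ and $e$ are read off from $x=\langle q,a,e\rangle$, the parameter $d$ and the set $S$ are read off from $a$, and $\ell=\langle q,a,a\rangle$:
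\begin{quote}
there is $s\in S$ such that exactly one $u<2^\ell$ makes $(u,\ell)$ match $e$ along $s$, and the $x$th bit of this $u$ is $v$.
\end{quote}
This is a parameter-free $\Sigma_n$ statement. From now on let $q$ be an index of $\theta$, let $\ell=\langle q,a,a\rangle$, and let $u=X\res\ell$.

There is $e<E$ such that $(u,\ell)$ matches $e$ along every $s\in S$. Otherwise Lemma \ref{lem:S}(3) would give one $s^\circ\in S$ along which $(u,\ell)$ matches no $e<E$, contrary to the choice of $E$. Fix such an $e$, and put $x=\langle q,a,e\rangle$. Note that $x<\ell$.

If $u'<2^\ell$ and $u'\neq u$, then $\varphi$ distinguishes $(u',\ell,d)$ from $(u,\ell,d)$. By Lemma \ref{lem:types}(2), there is $s\in S$ along which $(u',\ell)$ does not match $e$. Applying Lemma \ref{lem:S}(3) again, we obtain one member of $S$ along which $u$ is the only match below $2^\ell$. Since $u$ is a match along every member of $S$, the statement $\theta(x,v)$ holds for exactly one $v$, namely the $x$th bit of $u$.

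So if $x\in X$, then $\{q\}_n(x)=1$ and $x\in Q_n$. If $x\notin X$, then $\{q\}_n(x)=0$ and $x\in P_n$. In neither case does $X$ separate $P_n$ from $Q_n$.
\end{proof}

\section{Obstructing end extensions}

We first check that end extensions produce separating classes.

\begin{lemma}\label{lem:sep}
Let $n\geq1$, let $\M\models\BS_n+\exp$, and let $\K$ be an $n$-extension of $\M$. Any disjoint $\Sigma_n$ subsets $P,Q$ of $M$ are separated by a class of the form $D\cap M$, with $D$ definable in $\K$.
\end{lemma}

\begin{proof}
Suppose first that $n=1$. Let $P$ and $Q$ be defined by $\exists y\,\psi_0(x,y)$ and $\exists y\,\psi_1(x,y)$, where $\psi_0,\psi_1$ are $\Delta_0$. Fix $b\in K\setminus M$, and let $D$ be defined in $\K$ by
\[
(\exists y<b)\bigl(\psi_0(x,y)\land(\forall y'\leq y)\neg\psi_1(x,y')\bigr).
\]
Then $D\cap M$ separates $P$ from $Q$. If $\ell\in M$, then $2^\ell\in M$. Thus $\Delta_0$-induction in $\K$ gives a code for $D\cap[0,\ell)$ below $2^\ell$, and this code is in $M$.

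Now let $n\geq2$. Let $P$ and $Q$ be defined by $\exists y\forall z\,\psi_0$ and $\exists y\forall z\,\psi_1$, where $\psi_0,\psi_1$ are $\Sigma_{n-2}$. For $b\in M$, let $h(b)$ code the set of $x<b$ such that
\[
(\exists y<b)\bigl((\forall z<b)\,\psi_0(x,y,z)\land(\forall y'\leq y)(\exists z<b)\,\neg\psi_1(x,y',z)\bigr).
\]
The function $h$ is total, and its graph has a $\Sigma_{n-1}$ definition $H(b,s)$. If $x\in P$, fix a witness $y$ and use collection to bound the counterexamples $z$ to $\psi_1(x,y',z)$ for $y'\leq y$. This shows that $x\in h(b)$ for all sufficiently large $b$. If $x\in Q$, fix a witness $y'$ and bound the counterexamples to $\psi_0(x,y,z)$ for $y<y'$. This shows that $x\notin h(b)$ for all sufficiently large $b$.

The $\Pi_n$ sentence $\forall b\exists s\,H(b,s)$ holds in $\K$. Choose $b\in K\setminus M$ and $s\in K$ with $\K\models H(b,s)$, and let $D$ be the set coded by $s$. For each $x\in P$ there is $b_0\in M$ such that the $\Pi_{n-1}$ sentence
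\[
(\forall b\geq b_0)\,\forall s\,(H(b,s)\rightarrow x\in s)
\]
holds in $\M$, and hence in $\K$. So $P\subseteq D$, and in the same way $Q\cap D=\emptyset$. Finally, for $\ell\in M$ the remainder of $s$ modulo $2^\ell$ lies in $M$ and codes $D\cap[0,\ell)$.
\end{proof}

The next lemma and the argument that follows it are the method of Rubin and Shelah \cite{She}. We include the details for the case that we need. A pair of subsets of a model is \emph{inseparable} in that model if no definable set separates them.

\begin{lemma}\label{lem:Rubin}
Let $\N\models\ID$ be countable, and fix countably many pairs that are inseparable in $\N$. Then $\N$ has a countable elementary extension that contains an element above all of $N$, and in which these pairs remain inseparable.
\end{lemma}

\begin{proof}
Consider the elementary diagram of $\N$ together with $\{\mathbf b>a\mid a\in N\}$. This theory proves $\sigma(\mathbf b)$ if and only if $\N\models\sigma(b)$ for all sufficiently large $b$. For each given pair $(A,B)$ and each formula $\chi$, we must omit the type
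\[
\{\chi(a,\vec y)\mid a\in A\}\cup\{\neg\chi(a,\vec y)\mid a\in B\}.
\]
If a consistent formula $\psi(\mathbf b,\vec y)$ implied this type, then
\[
\{x\mid\text{for all sufficiently large }b,\ \forall\vec y\,(\psi(b,\vec y)\rightarrow\chi(x,\vec y))\}
\]
would be a definable subset of $N$ separating $A$ from $B$. So the Omitting Types Theorem applies.
\end{proof}

\begin{theorem}\label{th:dead}
Let $n\geq1$, and let $\M_0$ be a countable model of $\BS_n+\exp$ in which $\IS_n$ fails. Then $\M_0$ has an elementary extension of cardinality $\aleph_1$ in which no class separates $P_n$ from $Q_n$. This extension has no $n$-extension.
\end{theorem}

\begin{proof}
First pass to a forcing extension in which there is a $\diamondsuit$-sequence $\langle D_\alpha\mid\alpha<\omega_1\rangle$. Build a continuous elementary chain of countable models $\M_\alpha$ whose universes are countable ordinals. At stage $\alpha$, if $D_\alpha$ is an undefinable subset of $M_\alpha$, add $(D_\alpha,M_\alpha\setminus D_\alpha)$ to a list of pairs. Use Lemma \ref{lem:Rubin} to keep all listed pairs inseparable in $\M_{\alpha+1}$, and to obtain $b_\alpha\in M_{\alpha+1}$ above $M_\alpha$. Inseparability is preserved at limit stages, and in the union $\M$.

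Every class $X$ of $\M$ is definable. If not, then $X\cap M_\alpha$ is undefinable in $\M_\alpha$ for a club of $\alpha$, since $(\M_\alpha,X\cap M_\alpha)\prec(\M,X)$ for a club of $\alpha$. For some such $\alpha$ we have $D_\alpha=X\cap M_\alpha$. But then the set coded by $X\res b_\alpha$ separates a listed pair. By Theorem \ref{th:insep}, it follows that no class of $\M$ separates $P_n$ from $Q_n$.

Call an $\M$-finite binary string \emph{correct} if it takes the value $1$ at every position in $P_n$ and the value $0$ at every position in $Q_n$. Let $B=\{b_\alpha\mid\alpha<\omega_1\}$. The correct strings with length in $B$ form a tree. This tree has no uncountable chain, because the union of such a chain would give a separating class. By Theorem \ref{th:BMR}, a further c.c.c.\ extension contains a map $F$ from this tree to the set $C$ of standard elements of $\M$ that is injective on chains.

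In that extension, $(\M,B,C,F)$ is a model of the countable theory $\Theta$ consisting of the elementary diagram of $\M_0$ and the following statements:
\begin{itemize}
\item $B$ is uncountable and $C$ is countable;
\item $F$ maps the correct strings with length in $B$ into $C$, and gives distinct values to distinct comparable strings.
\end{itemize}
By Theorem \ref{th:Keisler}, $\Theta$ has a model of cardinality $\aleph_1$ in the original universe. If a class $X$ of that model separated $P_n$ from $Q_n$, then applying $F$ to the initial segments of the characteristic function of $X$ would give an injection of $B$ into $C$. So there is no such class. The last assertion follows from Lemma \ref{lem:sep}.
\end{proof}

These models also obstruct expansions to second-order arithmetic. Recall that every countable model of $\BS_1+\exp$ expands to a model of $\mathrm{WKL}_0^*$ \cite{SS}.

\begin{corollary}
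Every completion of $\BS_1+\exp$ that refutes $\IS_1$ has a model with no expansion to $\mathrm{WKL}_0^*$. Every completion of $\BS_2$ that refutes $\IS_2$ has a model with no expansion to $\mathrm{RCA}_0+\mathrm{RT}^2_2$.
\end{corollary}

\begin{proof}
Use the models of Theorem \ref{th:dead}. The theory $\mathrm{WKL}_0^*$ proves that disjoint $\Sigma_1$ sets are separated by a set, and each of its sets is a class. The theory $\mathrm{RCA}_0+\mathrm{RT}^2_2$ proves $\BS^0_2$ and the cohesive principle (see \cite{Hir}). Let $h$ be the function of Lemma \ref{lem:sep} for $P_2$ and $Q_2$, and let $C$ be cohesive for the sets $\{b\mid x\in h(b)\}$. Then
\[
\{x\mid x\in h(b)\text{ for all sufficiently large }b\in C\}
\]
is $\Delta^0_2$ in $C$, hence a class, and it separates $P_2$ from $Q_2$.
\end{proof}

\section{Constructing end extensions}

We now show that the obstruction of the previous section is the only one. The proof uses the definable ultrapower of \cite{PK}, together with a maximality argument taken from the proof of the low basis theorem (compare \cite{Clo86} and \cite[Section I.3]{HP}).

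\begin{theorem}\label{th:B}
Let $n\geq2$ and $\M\models\ID$. The following are equivalent.
\begin{itemize}
\item[(I)] $\M$ has an $n$-extension.
\item[(II)] $\M\models\BS_n$, and any two disjoint $\Sigma_n$ subsets of $M$ are separated by a class.
\end{itemize}
\end{theorem}

\begin{proof}
(I)$\Rightarrow$(II) follows from Theorem \ref{th:known}(1) and Lemma \ref{lem:sep}. Assume (II), and put $m=n-1$, so that $\M\models\IS_m$. For $e=\langle q,p\rangle$ write $\phi_e(x)$ for $\{q\}_m(\langle p,x\rangle)$. The characteristic function of each $\Delta_m$ set is some $\phi_e$, and we call $e$ an index of that set.

\medskip
\noindent\textbf{Step 1.} Regard each number as a pair $\langle s,b\rangle$, where $s$ is a binary string. Call an $\M$-finite set $\Gamma$ \emph{acceptable} if for all $x$ and $\ell$ there is a binary string $r$ of length $\ell$ such that
\begin{itemize}
\item[(a)] $r(e)=\phi_e(x)$ whenever $e<\ell$ and $\phi_e(x)$ is defined, and
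\item[(b)] there is no $\langle s,b\rangle\in\Gamma$ with $b<x$ and $s\subseteq r$.
\end{itemize}
This is a $\Pi_m$ property. It passes to subsets, and it holds of $\emptyset$ by $\IS_m$. For each $p$, $\IS_m$ therefore gives a lexicographically greatest acceptable set $\Gamma_p\subseteq[0,p)$. Here two sets are compared at the least number on which they differ, and the one containing that number is the greater. Since acceptability passes to subsets, $\Gamma_p=\Gamma_{p'}\cap[0,p)$ for $p\leq p'$. The function $p\mapsto\Gamma_p$ is $\Delta_n$.

Say that a string $t$ is \emph{dead at $p$} if every extension of $t$ of length $\max\{|t|,p\}$ extends some $s$ for which there is a pair $\langle s,b\rangle\in\Gamma_p$. A string that is dead at $p$ stays dead at all later stages, and $t$ is dead at $p$ if and only if both $t0$ and $t1$ are. The empty string is never dead, as we see by applying acceptability of $\Gamma_p$ with $x=\ell=p$. The sets
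\begin{align*}
P&=\{t\mid\text{at some }p,\ t0\text{ is dead and }t1\text{ is not}\},\\
Q&=\{t\mid\text{at some }p,\ t1\text{ is dead and }t0\text{ is not}\}
\end{align*}
are disjoint and $\Sigma_n$. Let $X$ be a class separating $P$ from $Q$.

Define $Z:M\to\{0,1\}$ by setting $Z(j)=1$ if and only if $Z\res j\in X$. This makes sense because the recursion up to any $\ell$ can be carried out in $\M$ from the code of a bounded part of $X$. In particular, each $Z\res\ell$ is an $\M$-finite string. By the choice of $X$, if $Z\res j$ is not dead at $p$, then neither is $Z\res(j+1)$. For fixed $p$ and $\ell$ all the objects involved are coded, so induction in $\M$ shows that $Z\res\ell$ is not dead at $p$.

\medskip
\noindent\textbf{Step 2.} We claim that
\begin{itemize}
\item[$(*)$] for each $\ell$ there are arbitrarily large $x$ such that, for every $e<\ell$, the value $\phi_e(x)$ is either undefined or equal to $Z(e)$.
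\end{itemize}
Suppose that no $x>b$ has this property, and let $s=Z\res\ell$. Then for $x>b$ no string satisfying (a) extends $s$. So adding $\langle s,b\rangle$ to an acceptable set leaves it acceptable. By maximality, $\langle s,b\rangle\in\Gamma_p$ for large $p$. Thus $s$ is dead at $p$, contrary to Step 1.

Let $U$ consist of the $\Delta_m$ sets that have an index $e$ with $Z(e)=1$. Applying $(*)$ to finitely many indices at a time, we see that this condition does not depend on the index, and that $U$ is an ultrafilter on the $\Delta_m$ sets whose members are unbounded.

Moreover, a total $\Sigma_m$ function $F$ with values at most $a$ is constant on a member of $U$. Indeed, the fibres $F^{-1}(i)$ for $i\leq a$ have indices of the form $\langle q,\langle p,i\rangle\rangle$ with $q$ and $p$ fixed, so these indices lie below some $\ell$. If $x$ is as in $(*)$, then the fibre containing $x$ is in $U$.

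\medskip
\noindent\textbf{Step 3.} Let $\K$ be the structure of total $\Sigma_m$ functions modulo $U$, and identify $\M$ with the constant functions. By Step 2, $\K$ is a proper end extension of $\M$.

If $D$ is a $\Delta_m$ set, $\psi$ is $\Pi_{m-1}$, and $\exists y\,\psi(F(x),y)$ holds for all $x\in D$, then the function giving the least such $y$ on $D$ and $0$ elsewhere is $\Sigma_m$. The usual induction therefore proves \L o\'s's theorem for $\Sigma_{m-1}$ and $\Pi_{m-1}$ formulas. It also shows that a $\Sigma_m$ formula holds of $[F]$ in $\K$ whenever it holds of $F(x)$ in $\M$ for all $x$. So every $\Pi_{m+1}$ sentence with parameters that is true in $\M$ is true in $\K$. The same then follows for $\Sigma_{m+1}$ sentences, by naming a witness. Hence $\K$ is a $\Sigma_n$-elementary extension of $\M$.
\end{proof}

The first consequence extends the Paris--Kirby theorem, and shows that the models of Theorem \ref{th:dead} must have uncountable cofinality.

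\begin{corollary}
For $n\geq2$, every model of $\BS_n$ of countable cofinality has an $n$-extension.
\end{corollary}

\begin{proof}
Let $P,Q$ be disjoint $\Sigma_n$ sets. For each $a$, some coded set separates them below $a$. Otherwise each code below $2^a$ errs at some point of $P\cup Q$ below $a$, and $\BS_n$ gives a bound $b$ on the witnesses to these errors. But the set of $x<a$ that have a witness for $P$ below $b$ is coded and makes no such error. Splicing these coded sets along a cofinal $\omega$-sequence gives a separating class.
\end{proof}

The second consequence is a level-by-level version, with a converse, of the fact that models of $\mathrm{PA}$ have conservative elementary end extensions.

\begin{corollary}\label{cor:cons}
For $n\geq2$, a model of $\ID$ has a conservative $n$-extension if and only if it satisfies $\IS_n$.
\end{corollary}

\begin{proof}
If $\M\models\IS_n$, take $X=P$ in the proof of Theorem \ref{th:B}. Then $Z$ is definable. Representing $\Sigma_m$ functions by their indices, we obtain an interpretation of $\K$ in $\M$ under which the inclusion of $\M$ is definable. So $\K$ is conservative. The converse follows from Theorem \ref{th:known}(1), Lemma \ref{lem:sep} and Theorem \ref{th:insep}.
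\end{proof}

\begin{theorem}\label{th:A}
Let $n\geq1$ and let $T$ be a completion of $\ID+\exp$. The following are equivalent.
\begin{itemize}
\item[(I)] $T\vdash\IS_n$.
\item[(II)] Every model of $T$ has an $n$-extension.
\item[(III)] Every model of $T$ of cardinality $\aleph_1$ has an $n$-extension.
\end{itemize}
\end{theorem}

\begin{proof}
(I)$\Rightarrow$(II) is Theorem \ref{th:known}(2) for $n=1$, and follows from Corollary \ref{cor:cons} for $n\geq2$. (II)$\Rightarrow$(III) is trivial. If (III) holds, then $T\vdash\BS_n$ by Theorem \ref{th:known}(1), and so $T\vdash\IS_n$ by Theorem \ref{th:dead}.
\end{proof}

\section{Obstructing embeddings of $\aleph_1$-like models}

Classes also control arbitrary embeddings between models of set theory. We build $\aleph_1$-like models by chains in which some steps are conservative and others are not, a technique familiar from models of arithmetic \cite{KS}. The point here is that the resulting pattern is respected even by embeddings that preserve nothing but $\in$.

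Throughout this section $W$ stands for either $V$ or $L$. A sequence of sets $\langle x_\xi\mid\xi\in A\rangle$, indexed by an unbounded class of ordinals, \emph{converges} if $x_\xi\cap V_\alpha$ is eventually constant for each $\alpha$. For $A\subseteq V\times\Ord$, write $A_a=\{\xi\mid\langle a,\xi\rangle\in A\}$.

\begin{definition}
A model $(\M,\mathfrak X)$ of $\GBC$ is \textbf{$W$-compact} if it satisfies the following. For all classes $A\subseteq V\times\Ord$ and $F:V\times\Ord\to W$ there is a class $A'\subseteq A$ such that, whenever $A_a$ is unbounded, $A'_a$ is unbounded and $\langle F(a,\xi)\mid\xi\in A'_a\rangle$ converges.
\end{definition}

\begin{lemma}\label{lem:compact}
\begin{enumerate}
\item Every consistent extension of $\ZFC+\Lambda$ has a countable model $\M$ with a countable $V$-compact expansion $(\M,\mathfrak X)$.
\item If $\ZFC$ is consistent with a weakly compact cardinal, then there is a countable $L$-compact $(\M,\mathfrak X)$ such that $\M$ has no Mahlo cardinal.
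\end{enumerate}
\end{lemma}

\begin{proof}
Given $A$ and $F$, and $a$ with $A_a$ unbounded, let $\tau_a$ be the tree whose level $\alpha$ consists of the pairs $\langle\alpha,s\rangle$ such that $F(a,\xi)\cap V_\alpha=s$ for unboundedly many $\xi\in A_a$. Its levels are nonempty sets. It suffices to find cofinal branches $\langle s_{a,\alpha}\mid\alpha\in\Ord\rangle$ through these trees, uniformly in $a$. For then we can let $A'_a$ consist, for each $\alpha$, of the least $\xi>\alpha$ in $A_a$ with $F(a,\xi)\cap V_\alpha=s_{a,\alpha}$.

(1) By Theorem \ref{th:Enayat}, the given theory is consistent with $\GBC+\mathrm{WC}$. In a countable model of both, apply $\mathrm{WC}$ to the tree whose level $\alpha$ consists of the functions that choose a node of level $\alpha$ in $\tau_a$ for each relevant $a\in V_\alpha$.

(2) Work in a countable model of $\ZFC+V=L$ with a weakly compact cardinal $\kappa$. For inaccessible $\lambda<\kappa$, let $\mathbb Q_\lambda$ consist of the closed bounded subsets of $\lambda$ that contain no regular cardinal, ordered by end extension. Let $G$ be generic for the Easton product of these posets. The product is $\kappa$-c.c. For each regular $\mu<\kappa$, its part above $\mu$ has a dense subset closed under descending sequences of length at most $\mu$, and its remaining part has size at most $\mu$. So $\kappa$ remains inaccessible in $L[G]$, and no cardinal below $\kappa$ is Mahlo there. Let $(\M,\mathfrak X)$ be $(V_\kappa,V_{\kappa+1})^{L[G]}$.

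If $F$ takes values in $L$, then each $\tau_a$ is a subtree of height $\kappa$ of the constructible tree
\[
\{\langle\alpha,s\rangle\mid\alpha<\kappa,\ s\in L,\ s\subseteq V_\alpha^L\}.
\]
By the axiom of choice in $L[G]$, it suffices to show that every such subtree has a cofinal branch. Suppose that $p$ forces $\dot\tau$ to be one, and work in $L$. For each inaccessible $\alpha<\kappa$ above the support of $p$, choose $s_\alpha$ and $p_\alpha\leq p$ forcing $\langle\alpha,s_\alpha\rangle\in\dot\tau$. Since $p_\alpha\res\alpha\in V_\alpha$, Fodor's lemma gives $q\leq p$ with $p_\alpha\res\alpha=q$ for all $\alpha$ in an unbounded set $H$. By weak compactness there is $B\subseteq V_\kappa$ such that, for each $\beta<\kappa$, we have $s_\alpha\cap V_\beta=B\cap V_\beta$ for unboundedly many $\alpha\in H$. Any $r\leq q$ is compatible with $p_\alpha$ for all sufficiently large $\alpha\in H$. Hence $q$ forces $\langle\beta,B\cap V_\beta\rangle\in\dot\tau$ for every $\beta<\kappa$.
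\end{proof}

Fix a countable $W$-compact $(\M,\mathfrak X)$, and let $T^*$ be the complete theory of $\M$ with a predicate for each member of $\mathfrak X$. For models of $T^*$, definability and elementarity refer to this countable language. If $\N\subseteq\N'$ and $x\in N'$, then the \emph{trace} of $x$ on $N$ is $x^*\cap N$.

\begin{lemma}\label{lem:steps}
Let $\N$ be a countable model of $T^*$.
\begin{enumerate}
\item $\N$ has a countable proper elementary end extension $\N'$ such that the trace on $N$ of each element of $W^{\N'}$ is definable in $\N$.
\item $\N$ has a countable proper elementary end extension in which the trace on $N$ of some element is not definable in $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both extensions are ultrapowers formed from the definable functions of $\N$. They are elementary because $T^*$ includes global choice. Such an ultrapower is an end extension if every definable function whose range is a set is constant on a member of the ultrafilter.

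(1) Every definable class of $\N$ is a section of one of the predicates. So, by $W$-compactness, every definable $W$-valued sequence on an unbounded definable class of ordinals converges on an unbounded definable subclass. By replacement, a definable function whose range is a set is constant on an unbounded definable subclass of any such class.

We can therefore choose unbounded definable classes $A_0\supseteq A_1\supseteq\cdots$ of ordinals such that each definable function on $\Ord$ whose range is a set is constant on some $A_k$, and each definable $F:\Ord\to W$ converges on some $A_k$. They generate an ultrafilter of unbounded classes, which gives a proper end extension. If $F$ converges on $A_k$, then the trace of $[F]$ is the definable set
\[
\{y\mid y\in F(\xi)\text{ for all sufficiently large }\xi\in A_k\}.
\]

(2) Call a definable class $B$ of binary sequences of ordinal length \emph{large} if there is $s$ such that every extension of $s$ has an extension in $B$. If a large class $B$ is the union of a definable set-indexed family $\langle B_i\rangle$, then some $B_i$ is large. Otherwise we could build inside $\N$ a chain above $s$ whose $i$th member has no extension in $B_i$, and the union of this chain would have no extension in $B$. Also, if $C$ is a definable class, then any large class has a large subclass whose members all disagree with the characteristic function of $C$ at one fixed ordinal.

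Choose a decreasing $\omega$-sequence of large classes that meets these countably many requirements. It generates an ultrafilter that gives an end extension. The element represented by $s\mapsto\{\xi\mid s(\xi)=1\}$ has a trace different from every definable class.
\end{proof}

For $S\subseteq\omega_1$, let $\N^S$ be the union of a continuous elementary chain $\langle\N^S_\delta\mid\delta<\omega_1\rangle$ of countable models of $T^*$, in which the step from $\delta$ to $\delta+1$ is given by Lemma \ref{lem:steps}(2) if $\delta\in S$, and by Lemma \ref{lem:steps}(1) otherwise. Elementary end extensions of models of $\ZFC$ add no sets of old rank. So $\N^S$ is $\aleph_1$-like, and each $\N^S_\delta$ is a rank-initial segment of it.

\begin{lemma}\label{lem:pull}
Let $S,S'\subseteq\omega_1$, and let $j$ be an $\in$-embedding of $\N^S$ into $W^{\N^{S'}}$. Let $R\subseteq\omega_1\setminus S'$ be stationary, and choose $x_\delta\in N^S$ for each $\delta\in R$. Then there is a definable $D\subseteq N^{S'}$ such that $X=j^{-1}[D]$ is a class of $\N^S$ and
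\[
x_\delta^*\cap N^S_\delta=X\cap N^S_\delta\quad\text{for unboundedly many }\delta\in R.
\]
\end{lemma}

\begin{proof}
Intersecting $R$ with a club, we may assume that each $\delta\in R$ is a limit ordinal with $j[N^S_\delta]\subseteq N^{S'}_\delta$. For such $\delta$, let $\beta$ be an ordinal of $\N^{S'}_{\delta+1}$ that is not in $\N^{S'}_\delta$. Then $j(x_\delta)\cap V_\beta$ belongs to $W$ as computed in $\N^{S'}_{\delta+1}$, and has the same trace on $N^{S'}_\delta$ as $j(x_\delta)$. Since $\delta\notin S'$, this trace is definable in $\N^{S'}_\delta$.

By Fodor's lemma, the same formula and parameter define the trace for stationarily many $\delta\in R$. Let $D$ be the set that they define in $\N^{S'}$. For these $\delta$ and for $y\in N^S_\delta$, we have
\[
y\in x_\delta^*\iff j(y)\in j(x_\delta)^*\iff j(y)\in D.
\]
Finally, given $a\in N^S$, take such a $\delta$ with $a\in N^S_\delta$. Then $X\cap a^*=(x_\delta\cap a)^*$, so $X$ is a class.
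\end{proof}

\begin{theorem}\label{th:C1}
Every consistent extension of $\ZFC+\Lambda$ has $2^{\aleph_1}$ many $\aleph_1$-like models none of which embeds into another.
\end{theorem}

\begin{proof}
Take $W=V$, and take $(\M,\mathfrak X)$ from Lemma \ref{lem:compact}(1). Suppose that $\omega_1\setminus S$ is stationary. Then every class $X$ of $\N^S$ is definable. To see this, choose $x_\delta$ with trace $X\cap N^S_\delta$, and apply Lemma \ref{lem:pull} to the identity map.

Suppose in addition that $R=S\setminus S'$ is stationary. For $\delta\in R$, choose $x_\delta$ whose trace on $N^S_\delta$ is not definable in $\N^S_\delta$. An embedding of $\N^S$ into $\N^{S'}$ would give, by Lemma \ref{lem:pull}, a class $X$ that agrees with unboundedly many of these traces. But $X$ is definable, so $X\cap N^S_\delta$ is definable in $\N^S_\delta$ for all sufficiently large $\delta$. Hence there is no such embedding.

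Now take pairwise disjoint stationary sets $R_{\xi,i}$ for $\xi<\omega_1$ and $i<2$, and use the sets $S_f=\bigcup_\xi R_{\xi,f(\xi)}$ for $f:\omega_1\to2$.
\end{proof}

\begin{theorem}\label{th:C2}
If $\ZFC$ is consistent with a weakly compact cardinal, then there is an $\aleph_1$-like model $\N$ of $\ZFC$ that does not embed into $L^\N$.
\end{theorem}

\begin{proof}
Take $W=L$, take $(\M,\mathfrak X)$ from Lemma \ref{lem:compact}(2), and let $\N=\N^\emptyset$. Let $\mathfrak Y$ be the family of all classes of $\N$.

We first note that $(\N,\mathfrak Y)\models\GBC$. Every countable subset of $N$ has bounded rank. So the witnesses to an existential statement about the members of a given set can be found inside one $V_\beta$. By induction on formulas, it follows that every relation definable from classes is a class. The same observation gives replacement, and global choice is witnessed by a predicate of $T^*$.

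Suppose that $\N$ embeds into $L^\N$. Let $\tau\in\mathfrak Y$ be a tree of height $\Ord$ whose levels are sets. For each $\delta<\omega_1$, let $x_\delta$ be the set of predecessors of a node whose level is not in $N^\emptyset_\delta$. Lemma \ref{lem:pull} gives a class $X$ that agrees with $x_\delta^*$ on $N^\emptyset_\delta$ for unboundedly many $\delta$. Each level of $\tau$ is contained in $N^\emptyset_\delta$ for all sufficiently large $\delta$, so $X$ is a cofinal branch of $\tau$.

Thus $(\N,\mathfrak Y)\models\mathrm{WC}$. By Theorem \ref{th:Enayat}, $\N$ has a Mahlo cardinal, which contradicts the choice of $\M$.
\end{proof}

\section{Questions}

\begin{question}
Does Theorem \ref{th:A} hold for $n=1$ and all completions of $\ID$?
\end{question}
\begin{itemize}
\item Section 3 uses exponentiation to code types. The problem of Wilkie and Paris \cite{WP}, whether every \emph{countable} model of $\BS_1$ has a $1$-extension, concerns the same case.
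\end{itemize}

\begin{question}
For which pairs of cardinals $(\kappa,\lambda)$ is there a model of $\BS_2$ of cofinality $\kappa$ and cardinality $\lambda$ with no $2$-extension?
\end{question}
\begin{itemize}
\item We have shown that $(\aleph_1,\aleph_1)$ occurs, and that $\kappa=\aleph_0$ is impossible.
\end{itemize}

\begin{question}
Can the conclusions of Theorem C be proved from the consistency of $\ZFC$ alone?
\end{question}
\begin{itemize}
\item Our method requires a target model in which every class tree of height $\Ord$ with set levels has a cofinal branch. By Theorem \ref{th:Enayat}, such a model satisfies $\Lambda$.
\end{itemize}

\end{document}
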